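\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[pdfborder={0 0 0}]{hyperref}

\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\C{{\mathcal C}}
\def\F{{\mathcal F}}
\def\H{{\mathcal H}}
\def\M{{\mathcal M}}
\def\N{{\mathcal N}}
\def\P{{\mathcal P}}
\def\Q{{\mathcal Q}}
\def\R{{\mathcal R}}
\def\W{{\mathcal W}}
\def\X{{\mathcal X}}
\def\Y{{\mathcal Y}}
\def\h{{\mathfrak h}}
\def\<{\langle}
\def\>{\rangle}
\def\bt{\mathbin{\bar\otimes}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Non-universality of local algebras in AQFT}
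\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the universal structure of local algebras, established by Buchholz, D'Antoni and Fredenhagen
under phase space and scaling conditions, is not a consequence of the general axioms of algebraic quantum field theory.

In every spacetime dimension $d\ge2$, we construct a local, Poincar\'e covariant net in which no double cone algebra is hyperfinite.
The net has a unique vacuum and a mass gap. It is weakly additive, continuous from the inside, and has the Bisognano-Wichmann property.
Its double cone algebras are type III$_1$ factors, and two of them are isomorphic if and only if the double cones have the same radius.
There is a continuum of such nets, all with the same wedge algebras, whose double cone algebras are mutually non-isomorphic.
They are built from fixed points of spontaneously broken, non-amenable gauge groups acting on free fields.
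\end{abstract}

\section{Introduction}\label{introduction}

In algebraic quantum field theory \cite{HK64}, a model is an assignment $O\mapsto\A(O)$ of von Neumann algebras to spacetime regions.
The problem of determining the individual algebras $\A(O)$ is as old as the subject \cite{Kadison63, Araki64b}.
Fredenhagen proved that they are of type III$_1$ if the theory has a suitable scaling limit \cite{Fredenhagen85}.
Buchholz, D'Antoni and Fredenhagen \cite{BDF87} derived the split property from the nuclearity condition of \cite{BW86}.
For nets which are continuous from the inside, the split property gives hyperfiniteness.
By the theorem of Connes and Haagerup \cite{Connes76, Haagerup87}, every double cone algebra is then, up to its center,
one and the same factor $R_\infty$.
This universality underlies the familiar principle that a single local algebra knows nothing about the region or the model
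to which it belongs; see \cite[Section 2.5]{HM06} for a survey.

Nuclearity and the split property do not follow from the axioms, since they fail for infinitely many free fields of equal mass.
In that example, however, and for generalized free fields, the local algebras are hyperfinite anyway.
It is therefore natural to ask whether hyperfiniteness, and with it universality, already follows from locality, covariance and the spectrum condition.
Non-hyperfinite algebras are known to appear in models on the full Fock space and its twisted versions \cite{DLR01, CL23},
but they belong there to non-local nets or to unbounded wedges.
We know of no published example of a local, weakly additive net with a vacuum of positive energy and a non-hyperfinite double cone algebra.

Here we answer the question in the negative, in four dimensions and indeed in all dimensions $d\ge2$.
We obtain nets satisfying all the properties listed in Section \ref{nets} in which \emph{every} double cone algebra
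is a non-hyperfinite factor of type III$_1$, and in which
\[
 \A(O_1)\cong\A(O_2)\quad\Longleftrightarrow\quad O_2=gO_1\ \text{ for a Poincar\'e transformation } g .
\]
Within a family of continuum many such nets, the isomorphism class of a single local algebra
determines both the net and the radius of the region (Theorem \ref{th:main}).
Our nets satisfy duality for wedges but not for double cones, and they are additive only in the weak sense.
We return to these limitations at the end of Section \ref{radius}.

The construction starts from a group $\Gamma$ of affine isometries of a real Hilbert space $K$.
Such a group acts on a $K$-valued free field by rotating and shifting its values.
On a commutative subalgebra this is a nonsingular Gaussian action in the sense of Arano, Isono and Marrakchi \cite{AIM21},
who found that such actions are dissipative when the shifts grow fast enough.
In that regime the invariant part of a local algebra is stably isomorphic to a crossed product by $\Gamma$,
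and it is not hyperfinite if $\Gamma$ is not amenable.
This mechanism works only for regions above a certain size.
(For other subnets of free fields with a minimal size, see \cite{LL15}.)
To supply observables in small regions, we use fields in one more space dimension and add local algebras
placed far away in the extra direction, at a different distance for each field component.
The resulting net is non-hyperfinite exactly for the radii in a prescribed interval.
Finally we take a tensor product over all rational intervals, with a different group for each interval.
A theorem of Popa and Vaes \cite{PV14b} lets us read off the groups, and hence the radius, from the algebra.

Section \ref{preliminaries} contains the axioms and the facts on free fields and von Neumann algebras that we need.
The gauge action and its fixed points are studied in Section \ref{gauge}.
In Section \ref{window} we construct the net attached to one interval of radii, and in Section \ref{radius} we prove the main theorem.
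The rigidity statement used there is proved in Appendix \ref{rigidity}.

\section{Preliminaries}\label{preliminaries}

All Hilbert spaces are separable. We use the words injective and hyperfinite interchangeably \cite{Connes76}.

\subsection{Haag-Kastler nets}\label{nets}

Let $\RR^d$, $d\ge2$, be Minkowski space with open forward light cone $V_+$.
The {\bf double cone} with tips $x,y$, where $y-x\in V_+$, is $O=(x+V_+)\cap(y-V_+)$.
Its {\bf radius} $r(O)$ is half the proper time from $x$ to $y$, and it is monotone under inclusion.
Each double cone of radius $r$ is the image of $O_r=\{|x_0|+|\mathbf x|<r\}$
under an element of the proper orthochronous Poincar\'e group $\P_+^\uparrow$.
A {\bf wedge} is a Poincar\'e transform of $\{x_1>|x_0|\}$ or $\{-x_1>|x_0|\}$.

By a {\bf Haag-Kastler net} we mean a family of von Neumann algebras $\A(O)$ on a Hilbert space $\H$,
indexed by the double cones, with the following properties.
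\begin{itemize}
\item[1.] Isotony: $\A(O)\subset\A(\tilde O)$ whenever $O\subset\tilde O$.
\item[2.] Locality: the algebras of spacelike separated double cones commute.
\item[3.] Covariance: $U(g)\A(O)U(g)^*=\A(gO)$ for a continuous unitary representation $U$ of $\P_+^\uparrow$.
\item[4.] Spectrum condition: the translations have spectrum in $\overline V_+$.
\item[5.] Vacuum: the translation invariant vectors are the multiples of a $U$-invariant unit vector $\Omega$,
which is cyclic for every $\A(O)$.
\end{itemize}
We call the net {\bf regular} if it has the following further properties.
\begin{itemize}
\item[6.] Weak additivity: $\bigvee_{x\in\RR^d}\A(O+x)=B(\H)$ for every $O$.
\item[7.] Continuity from the inside: $\A(O_r)=\bigvee_{s<r}\A(O_s)$.
\item[8.] Bisognano-Wichmann property and wedge duality: for a wedge $\W$, the modular group of
$\A(\W)=\bigvee_{O\subset\W}\A(O)$ with respect to $\Omega$ is given by the boosts preserving $\W$,
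and $\A(\W)'=\A(\W')$, where $\W'$ is the opposite wedge.
\item[9.] Mass gap: on the orthogonal complement of $\Omega$, the mass is at least $1$.
\end{itemize}
If one wants algebras for arbitrary open regions, one can take those generated by the double cones in the causal completion.
The time-slice axiom then holds as well.

\subsection{The free field with one extra dimension}\label{free}

We write points of $(d+1)$-dimensional Minkowski space as $(x,z)\in\RR^d\times\RR$.
The group $\P_+^\uparrow$ acts on $x$ alone. For a region $G$, we write $G+L$ for its translate by $L$ in the $z$-direction.
For a double cone $O\subset\RR^d$ with tips $x,y$, let $D(O)$ be the double cone in $\RR^{d+1}$ with tips $(x,0),(y,0)$.
The map $D$ preserves inclusions and commutes with $\P_+^\uparrow$, and
\[
 D(O)+L\subset O\times\RR\qquad(L\in\RR).
\]

Let $\h$ be the one-particle space of the scalar free field of mass $1$ on $\RR^{d+1}$.
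Test functions $f$ are real and compactly supported, and $\hat f\in\h$ is the vector defined by $f$.
On the symmetric Fock space $\Exp(\h)$, with vacuum state $\omega$, the Weyl operators satisfy
\[
 W(\xi)W(\eta)=e^{-i\im\<\xi,\eta\>}W(\xi+\eta),\qquad \omega(W(\xi))=e^{-\|\xi\|^2/2}.
\]
For an open set $G$ put $\R(G)=\{W(\hat f):\supp f\subset G\}''$. This net is local, covariant and irreducible.
We use the following classical facts.
\begin{itemize}
\item[(F1)] For a double cone $Q$, the algebra $\R(Q)$ is the injective type III$_1$ factor $R_\infty$,
and the vacuum is cyclic and separating for it \cite{Araki64a, Araki64b, BDF87}.
\item[(F2)] For double cones with $\overline Q\subset\tilde Q$, there is a type I factor between $\R(Q)$ and $\R(\tilde Q)$
\cite{Buchholz74, BW86}.
\item[(F3)] The Bisognano-Wichmann property and wedge duality hold \cite{BW75}.
\item[(F4)] $\R(O\times\RR)$ is an injective factor.
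\end{itemize}
We recall the reason for (F4). The algebra is generated by a representation of a Weyl $C^*$-algebra, which is nuclear.
By \cite{Araki63, Araki64a}, the center of $\R(O_r\times\RR)$ is generated by Weyl operators whose Cauchy data
lie in $H^{1/2}\oplus H^{-1/2}$ and are supported in the smooth hypersurface $\{|\mathbf x|=r\}\times\RR$. Such data vanish.

Now let $K$ be an infinite-dimensional real Hilbert space with an orthonormal basis $(k_n)_{n\ge1}$.
The $K$-valued free field acts on $\H=\Exp(\h\otimes K)=\bigotimes_n\Exp(\h)$,
where the tensor product is taken along the vacuum vectors. Its local algebras are
\[
 \X(G)=\{W(\hat f\otimes k):\supp f\subset G,\ k\in K\}''=\bigotimes_n\R(G).
\]
We denote the vacuum vector by $\Omega$, the vacuum state again by $\omega$, and the representation of $\P_+^\uparrow$ by $U$.
Facts (F1), (F3) and (F4) pass to $\X$. We use (F2) only for $\R$.

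\subsection{Tensor products and crossed products}\label{vna}

The tensor product of a type III$_1$ factor with any factor is of type III$_1$.
An infinite tensor product of injective factors is an injective factor.
For faithful normal states $\varphi_n,\psi_n$ on von Neumann algebras $\M_n$, we need two more facts.
\begin{itemize}
\item[(T1)] If $\sum_n\|\varphi_n-\psi_n\|<\infty$, the identity map of the algebraic tensor product extends to an isomorphism
$\bigotimes_n(\M_n,\varphi_n)\cong\bigotimes_n(\M_n,\psi_n)$ \cite{Bures69}.
\item[(T2)] If all $\M_n$ are type III$_1$ factors, these two tensor products are isomorphic without any condition on the states.
\end{itemize}
The second follows from the first, because by \cite{CS78} there are unitaries $u_n\in\M_n$ with $\|\varphi_n\circ\Ad u_n-\psi_n\|<2^{-n}$.

We call an action $\alpha$ of a countable group $G$ on a factor $\Y\cong R_\infty$ {\bf displacing}
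if, for each $g\ne e$, there is a decomposition $\Y=\Y_1\bt\Y_2\bt\Y_3$ with $\Y_1\cong R_\infty$ and $\alpha_g(\Y_1)=\Y_2$.
This is just a convenient way to guarantee the following standard properties.

\begin{lemma}\label{lm:displacing}
Let $\alpha$ be displacing. For $g\ne e$, the automorphism $\alpha_g$ is not a product of an inner and a modular automorphism.
The crossed product $\Y\rtimes G$ is a factor, and it is not injective if $G$ is not amenable.
\end{lemma}
\begin{proof}
The hyperfinite II$_1$ factor is a tensor factor of $\Y_1$. Choose in it a central sequence $(y_n)$ of unitaries of trace zero.
Then $\|y_n\varphi-\varphi y_n\|\to0$ for all $\varphi\in\Y_*$.
For such a sequence, $\theta(y_n)-y_n\to0$ $*$-strongly whenever $\theta$ is a product of an inner and a modular automorphism \cite{Connes74}.
But $\varphi(y_n^*\alpha_g(y_n))=0$ for a product state $\varphi$ extending the trace. This proves the first claim.

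In particular $\alpha$ is outer, so $\Y'\cap(\Y\rtimes G)=\CC1$.
Represent $\Y\rtimes G$ on $L^2(\Y)\otimes\ell^2(G)$ as usual.
If it is injective, it is the range of a conditional expectation $E$ defined on all bounded operators.
Since $1\otimes\ell^\infty(G)$ commutes with $\Y$, the restriction of $E$ to this algebra is scalar valued.
It is invariant under left translations, so $G$ is amenable (cf.\ \cite{AD79}).
\end{proof}

\section{Non-amenable gauge groups}\label{gauge}

Throughout this section, we fix $a>0$ and the fundamental group $\Gamma$ of a closed hyperbolic $3$-manifold.
The group $\Gamma$ is torsion-free, word-hyperbolic and non-amenable, and it acts freely on hyperbolic space $\mathbb H^3$.

The distance of $\mathbb H^3$ is a kernel conditionally of negative type \cite{FH74}.
Hence, for a base point $o$, there are an orthogonal representation $\pi_0$ of $\Gamma$ on a real Hilbert space $K_0$
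and a map $c:\Gamma\to K_0$ with
\[
 c(gh)=c(g)+\pi_0(g)c(h),\qquad \|c(g)-c(h)\|^2=24\dist(go,ho).
\]
The map $c$ is injective and $c(e)=0$. A ball of radius $t$ contains $O(e^{2t})$ orbit points, so
\begin{equation}\label{eq:sum}
 \sum_{g\in\Gamma}e^{-\|c(g)\|^2/8}=\sum_{g\in\Gamma}e^{-3\dist(go,o)}<\infty.
\end{equation}
Put $K=K_0\oplus\ell^2_\RR(\Gamma)$, and let $\pi$ be the sum of $\pi_0$ and the left regular representation.
We choose the basis $(k_n)$ so that it contains the vectors $\delta_g\in\ell^2_\RR(\Gamma)$.
Our field net is
\[
 \F(O)=\X(D(O)).
\]

The function $e^z$ solves the Klein-Gordon equation of mass $1$ and is invariant under $\P_+^\uparrow$.
On a given bounded region $G$ it agrees with a solution having compactly supported Cauchy data, by finite propagation speed.
Thus there is $\xi_G\in\h$ such that
\begin{equation}\label{eq:xi}
 \int f(x,z)e^z\,dx\,dz=2\im\<\xi_G,\hat f\>\qquad(\supp f\subset G).
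\end{equation}
Fix a nonzero test function $f_0\ge0$ supported in $D(O_a)$.
By \eqref{eq:xi} we have $\hat f_0\ne0$, and we normalize $f_0$ so that $\|\hat f_0\|=1$. Define
\[
 \ell(f)=\kappa\int f(x,z)e^z\,dx\,dz,
\]
where $\kappa>0$ is chosen so that $\ell(f_0)=1$.

\begin{lemma}\label{lm:action}
For each double cone $O$, the formula
\begin{equation}\label{eq:alpha}
 \alpha_g\big(W(\hat f\otimes k)\big)=e^{-i\ell(f)\<c(g),\pi(g)k\>}\,W(\hat f\otimes\pi(g)k)
\end{equation}
defines a displacing action of $\Gamma$ on $\F(O)$.
These actions are compatible with inclusions of double cones and commute with $\P_+^\uparrow$.
\end{lemma}
\begin{proof}
By \eqref{eq:xi} and the Weyl relations, the unitary
\[
 W\big(\kappa\,\xi_{D(O)}\otimes c(g)\big)\,\Exp(1\otimes\pi(g))
\]
implements \eqref{eq:alpha} for $\supp f\subset D(O)$. Here $\Exp$ also denotes second quantization of unitaries.
So $\alpha_g$ is an automorphism of $\F(O)$. The cocycle identity gives
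\[
 \<c(h),\pi(h)k\>+\<c(g),\pi(gh)k\>=\<c(gh),\pi(gh)k\>,
\]
hence $\alpha_g\alpha_h=\alpha_{gh}$.
Formula \eqref{eq:alpha} does not involve $O$, and $\ell$ is Poincar\'e invariant, which gives the last sentence of the statement.
Finally, $\alpha_g$ maps the tensor factor of $\F(O)=\bigotimes_n\R(D(O))$ labelled by $\delta_e$ onto the one labelled by $\delta_g$.
So the action is displacing.
\end{proof}

The vacuum state is not invariant under $\alpha$, so $\Gamma$ is a spontaneously broken gauge group (cf.\ \cite{BDLR92}).
The next lemma provides a local order parameter with values in $\Gamma$.
It is an instance of the dissipativity of Gaussian actions from \cite{AIM21}, and we include the short proof.

\begin{lemma}\label{lm:frame}
There are projections $p_g\in\F(O_a)$, $g\in\Gamma$, with $\sum_gp_g=1$ and $\alpha_h(p_g)=p_{hg}$.
\end{lemma}
\begin{proof}
Write $W(t\hat f_0\otimes k)=e^{itZ(k)}$ for $t\in\RR$ and $k\in K$.
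These unitaries generate an abelian, $\alpha$-invariant subalgebra of $\F(O_a)$, on which $\omega$ is faithful.
We regard it as the algebra of bounded random variables on a probability space.
Then $Z$ is a centered Gaussian process, linear in $k$, with covariance $\<k,k'\>$, and
\[
 \alpha_h(Z(k))=Z(\pi(h)k)-\<c(h),\pi(h)k\>.
\]
Put $\zeta_g=Z(c(g))-\frac12\|c(g)\|^2$. From $c(hg)=c(h)+\pi(h)c(g)$ we get
\begin{equation}\label{eq:zeta}
 \alpha_h(\zeta_g)=\zeta_{hg}-\zeta_h .
\end{equation}
The probability of $\{\zeta_g\ge0\}$ is at most $e^{-\|c(g)\|^2/8}$.
By \eqref{eq:sum} and the Borel-Cantelli lemma, almost surely only finitely many $\zeta_g$ are nonnegative.
Since $\zeta_e=0$, the function $g\mapsto\zeta_g$ almost surely attains its maximum.
For $g\ne g'$ the Gaussian variable $\zeta_g-\zeta_{g'}$ has positive variance, so the maximizer is almost surely unique.

Let $p_g$ be the indicator function of the event that $\zeta_g>\zeta_{g'}$ for all $g'\ne g$.
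Then $\sum_gp_g=1$, and \eqref{eq:zeta} gives $\alpha_h(p_g)=p_{hg}$.
\end{proof}

We can now identify the fixed point algebras $\F(O)^\Gamma$ by a familiar argument on integrable actions \cite{CT77}.

\begin{proposition}\label{pr:fixed}
For $r\ge a$ we have $\F(O_r)^\Gamma\bt B(\ell^2(\Gamma))\cong\F(O_r)\rtimes\Gamma$.
For $r>a$ we have $\F(O_r)^\Gamma=\bigvee_{a<s<r}\F(O_s)^\Gamma$.
\end{proposition}
\begin{proof}
Let $\rho$ be the right regular representation.
In its usual realization on $\H\otimes\ell^2(\Gamma)$, the crossed product $\F(O_r)\rtimes\Gamma$
is the fixed point algebra of $\alpha\otimes\Ad\rho$ in $\F(O_r)\bt B(\ell^2(\Gamma))$.
The unitary $u=\sum_gp_g\otimes\rho_g$ satisfies $(\alpha_h\otimes\id)(u)=(1\otimes\rho_h^*)u$. Therefore
\[
 (\alpha_h\otimes\Ad\rho_h)\circ\Ad u=\Ad u\circ(\alpha_h\otimes\id),
\]
and $\Ad u$ maps $\F(O_r)^\Gamma\bt B(\ell^2(\Gamma))$ onto $\F(O_r)\rtimes\Gamma$.

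The algebras $\F(O_s)$, $a<s<r$, generate $\F(O_r)$, so their crossed products generate $\F(O_r)\rtimes\Gamma$.
As $u$ does not depend on the radius, the second claim follows.
\end{proof}

\section{Nets with non-hyperfinite local algebras}\label{window}

We keep the notation of Section \ref{gauge} and fix $b>a$.
Proposition \ref{pr:fixed} says nothing about small double cones, where $\Omega$ need not be cyclic for $\F(O)^\Gamma$.
We therefore add observables which make $\Omega$ cyclic, but which are in tensor product position with $\F(O)$ as long as $r(O)\le b$.

\begin{lemma}\label{lm:cluster}
Let $Q\subset\RR^{d+1}$ be a double cone and let $\varepsilon>0$. For all large $L$, the map $xy\mapsto x\otimes y$ extends to an isomorphism
\[
 \R(Q)\vee\R(Q+L)\cong\R(Q)\bt\R(Q+L),
\]
and under this identification $\|\omega-\omega\otimes\omega\|<\varepsilon$.
\end{lemma}
\begin{proof}
Take double cones $Q_1\subset Q_2\subset\cdots$ which contain $\overline Q$ and exhaust $\RR^{d+1}$.
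By (F2) we may identify $\R(Q)\vee\R(Q_1)'$ with $\R(Q)\bt\R(Q_1)'$.
Then $\psi=\omega-\omega\otimes\omega$ is a normal functional on this algebra, and it vanishes on $\R(Q)\otimes1$.

By irreducibility, the subalgebras $\R(Q)\bt\R(Q_j)'$ decrease to $\R(Q)\otimes1$.
If $y_j$ belongs to the unit ball of the $j$-th subalgebra, all weak limit points of $(y_j)$ lie in $\R(Q)\otimes1$, so $\psi(y_j)\to0$.
Thus, for some $j$, the restriction of $\psi$ to $\R(Q)\bt\R(Q_j)'$ has norm less than $\varepsilon$.
For large $L$ we have $\R(Q+L)\subset\R(Q_j)'$.
\end{proof}

Choose $L_n$ according to Lemma \ref{lm:cluster} for $Q=D(O_b)$ and $\varepsilon=2^{-n}$.
On $\H=\bigotimes_n\Exp(\h)$ define
\[
 \B(O)=\bigotimes_n\R(D(O)+L_n).
\]
This is an isotonous, covariant family of subalgebras $\B(O)\subset\X(O\times\RR)$.
By (F1), $\B(O)\cong R_\infty$ and $\Omega$ is cyclic for $\B(O)$.

\begin{lemma}\label{lm:tensor}
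If $r(O)\le b$, then $xy\mapsto x\otimes y$ extends to an isomorphism $\F(O)\vee\B(O)\cong\F(O)\bt\B(O)$.
\end{lemma}
\begin{proof}
By covariance and restriction, we may assume $O=O_b$. With $Q=D(O_b)$, Lemma \ref{lm:cluster} and (T1) give
\begin{align*}
 \F(O_b)\vee\B(O_b)&=\bigotimes_n\big(\R(Q)\vee\R(Q+L_n),\ \omega\big)\\
 &\cong\bigotimes_n\big(\R(Q)\bt\R(Q+L_n),\ \omega\otimes\omega\big)=\F(O_b)\bt\B(O_b).
\end{align*}
All the states involved are faithful by (F1).
\end{proof}

We now put
\begin{equation}\label{eq:net}
 \A_{\Gamma,a,b}(O)=
 \begin{cases}
  \B(O) & \text{if } r(O)\le a,\\
  \F(O)^\Gamma\vee\B(O) & \text{if } a<r(O)\le b,\\
  \X(O\times\RR) & \text{if } b<r(O).
 \end{cases}
\end{equation}

\begin{theorem}\label{th:window}
The family $\A=\A_{\Gamma,a,b}$ is a regular Haag-Kastler net with $\A(\W)=\X(\W\times\RR)$ for every wedge $\W$.
If $r(O)\notin(a,b]$, then $\A(O)$ is an injective factor.
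If $r(O)\in(a,b]$, then $\A(O)$ is a non-injective type III$_1$ factor,
isomorphic to $R_\infty\rtimes\Gamma$ for a displacing action.
\end{theorem}
\begin{proof}
Each of the three expressions in \eqref{eq:net} is isotonous and covariant in $O$; for the second this uses Lemma \ref{lm:action}.
Each is contained in the next, and the radius is monotone and Poincar\'e invariant. So $\A$ is isotonous and covariant.
We have
\[
 \B(O)\subset\A(O)\subset\X(O\times\RR).
\]
The first inclusion shows that $\Omega$ is cyclic.
The second gives locality, because $O\times\RR$ and $\tilde O\times\RR$ are spacelike separated whenever $O$ and $\tilde O$ are.

On $\h$, the $d$-dimensional translations have spectrum in $\{p\in V_+:p^2\ge1\}$, and this set is closed under addition.
This gives the spectrum condition, the uniqueness of the vacuum and the mass gap.

For weak additivity, let $y$ commute with $\M=\bigvee_x\A(O+x)$. For $m\in\M$ we have
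\[
 \<\Omega,yU(x)m\Omega\>=\<\Omega,mU(-x)y\Omega\>.
\]
The Fourier transform of this bounded function of $x$ is supported in $\overline V_+\cap(-\overline V_+)=\{0\}$, so the function is constant.
As $\Omega$ is cyclic for $\M$, the vector $y\Omega$ is translation invariant. Hence it is a multiple of $\Omega$, and $y$ is a scalar.

Continuity from the inside holds for $\B$ and for $O\mapsto\X(O\times\RR)$, since test functions have compact support.
For $a<r\le b$ it follows from Proposition \ref{pr:fixed}.
Every compact subset of a wedge $\W$ lies in a double cone $O\subset\W$ with $r(O)>b$.
Thus $\A(\W)=\X(\W\times\RR)$. Since $\W\times\RR$ is a wedge in $\RR^{d+1}$ with the same boosts, (F3) gives property 8.

For $r(O)\notin(a,b]$, the algebra $\A(O)$ is an injective factor by (F1) and (F4).
Let $r(O)\in(a,b]$. Since $\B(O)\cong B(\ell^2(\Gamma))\bt\B(O)$, Lemma \ref{lm:tensor} and Proposition \ref{pr:fixed} give
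\[
 \A(O)\cong\F(O)^\Gamma\bt\B(O)\cong(\F(O)\rtimes\Gamma)\bt\B(O)\cong(\F(O)\bt\B(O))\rtimes_{\alpha\otimes\id}\Gamma .
\]
The action $\alpha\otimes\id$ is displacing, so $\A(O)$ is a non-injective factor by Lemma \ref{lm:displacing}.
It is of type III$_1$ because it has $\B(O)$ as a tensor factor.
\end{proof}

\section{Local algebras which determine the radius}\label{radius}

For a prime $p\ge5$, let $\Gamma_p$ be the fundamental group of the manifold obtained by $p/1$-surgery on the figure-eight knot.
This closed manifold is hyperbolic \cite[Chapter 4]{Thurston}, and its first homology group is $\ZZ/p\ZZ$.
So Theorem \ref{th:window} applies to $\Gamma_p$, and $\Gamma_p$ has abelianization $\ZZ/p\ZZ$.

Let $P$ be an infinite set of primes $\ge5$.
Choose a bijection $p\mapsto(a_p,b_p]$ from $P$ onto the set of intervals $(a,b]$ with rational endpoints $0<a<b$. For $r>0$ put
\[
 S_P(r)=\{p\in P: a_p<r\le b_p\}.
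\]
This set is infinite, and it determines $r$. With $\A_p=\A_{\Gamma_p,a_p,b_p}$, we define
\[
 \A^P(O)=\bigotimes_{p\in P}\A_p(O),
\]
where the tensor product is taken along the vacuum vectors.

\begin{proposition}\label{pr:product}
The family $\A^P$ is a regular Haag-Kastler net.
Its Hilbert space, Poincar\'e representation, vacuum and wedge algebras do not depend on $P$, up to a simultaneous unitary equivalence.
For every double cone $O$, the algebra $\A^P(O)$ is a non-injective type III$_1$ factor, and
\[
 \A^P(O)\cong R_\infty\rtimes\bigoplus_{p\in S_P(r(O))}\Gamma_p
\]
for a displacing action.
\end{proposition}
\begin{proof}
Let $K_p$ be the real Hilbert space used for $\A_p$.
The net $\A^P$ acts on the Fock space of the free field $\X$ with values in $\bigoplus_pK_p\cong\ell^2_\RR$,
and $\A^P(O)\subset\X(O\times\RR)$.
Isotony, covariance, cyclicity of $\Omega$, continuity from the inside and the equality $\A^P(\W)=\X(\W\times\RR)$
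follow from the same properties of the tensor factors.
The other axioms follow from these exactly as in the proof of Theorem \ref{th:window}.

Let $S=S_P(r(O))$. The algebra $\Y_0=\bigotimes_{p\in P\setminus S}\A_p(O)$ is an injective factor.
For $p\in S$, Theorem \ref{th:window} gives $\A_p(O)\cong\Y_p\rtimes\Gamma_p$ with $\Y_p\cong R_\infty$, and this is a type III$_1$ factor.
In particular $\A^P(O)$ is a type III$_1$ factor.

Choose faithful normal states $\varphi_p$ on $\Y_p$, and let $E_p:\Y_p\rtimes\Gamma_p\to\Y_p$ be the canonical expectations.
By (T2), we may replace the vacuum states by the states $\varphi_p\circ E_p$. This gives
\[
 \A^P(O)\cong\Y_0\bt\bigotimes_{p\in S}(\Y_p\rtimes\Gamma_p,\ \varphi_p\circ E_p)
 \cong\Big(\Y_0\bt\bigotimes_{p\in S}(\Y_p,\varphi_p)\Big)\rtimes\bigoplus_{p\in S}\Gamma_p .
\]
The algebra in parentheses is an injective type III$_1$ factor, hence isomorphic to $R_\infty$.
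The action is displacing, because a nontrivial group element has a nontrivial coordinate in some $\Gamma_p$
and acts on the tensor factor $\Y_p$ through that coordinate.
Non-injectivity follows from Lemma \ref{lm:displacing}.
\end{proof}

To tell these factors apart, we use the following fact, which is proved in Appendix \ref{rigidity}.

\begin{proposition}\label{pr:rigid}
Let $G_1,G_2$ be countable groups with displacing actions on $R_\infty$, and assume $R_\infty\rtimes G_1\cong R_\infty\rtimes G_2$.
Then every torsion-free, non-amenable word-hyperbolic quotient of $G_2$ is also a quotient of $G_1$.
\end{proposition}

We arrive at our main result.

\begin{theorem}\label{th:main}
Let $d\ge2$. There is a family $(\A_t)_{t\in\RR}$ of regular Haag-Kastler nets on $\RR^d$,
with a common Poincar\'e representation, vacuum and wedge algebras, such that the following hold.
\begin{itemize}
\item[(i)] For every $t$ and every double cone $O$, the algebra $\A_t(O)$ is a type III$_1$ factor which is not hyperfinite.
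\item[(ii)] The algebras $\A_t(O)$ and $\A_{\tilde t}(\tilde O)$ are isomorphic if and only if $t=\tilde t$ and $r(O)=r(\tilde O)$.
\end{itemize}
\end{theorem}
\begin{proof}
Choose infinite sets $P_t$, $t\in\RR$, of primes $\ge5$ with pairwise finite intersections.
For instance, identify these primes with the rational numbers, and let $P_t$ be a sequence of distinct rationals converging to $t$.
Put $\A_t=\A^{P_t}$. By Proposition \ref{pr:product} and covariance, only the ``only if'' part of (ii) remains to be proved.

Assume $\A_t(O)\cong\A_{\tilde t}(\tilde O)$, and put $S=S_{P_t}(r(O))$ and $\tilde S=S_{P_{\tilde t}}(r(\tilde O))$.
Let $q\in\tilde S$. By Propositions \ref{pr:product} and \ref{pr:rigid}, the group $\Gamma_q$ is a quotient of $\bigoplus_{p\in S}\Gamma_p$.
Passing to abelianizations, we see that $\ZZ/q\ZZ$ is a quotient of $\bigoplus_{p\in S}\ZZ/p\ZZ$, so $q\in S$.
By symmetry $S=\tilde S$.

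This set is infinite and contained in $P_t\cap P_{\tilde t}$, so $t=\tilde t$.
Since $S_{P_t}(r)$ determines $r$, the radii agree.
\end{proof}

\paragraph{Additivity and duality.}
Theorem \ref{th:main} concerns the axioms of Section \ref{nets}, and our nets fail three stronger conditions.
\begin{itemize}
\item They do not have the split property, since together with continuity from the inside it would imply hyperfiniteness.
\item They are not Haag dual for double cones.
The injective algebra $\X(O\times\RR)$ properly contains $\A^P(O)$ and commutes with all observables spacelike to $O$.
A failure of duality is typical of broken symmetries \cite{BDLR92}.
\item They are not additive in the strong sense.
For $\varepsilon<r(O)$, choose $p$ with $\varepsilon\le a_p<r(O)\le b_p$.
In the $p$-th tensor factor, the double cones of radius at most $\varepsilon$ inside $O$ generate only a subalgebra of $\B(O)$.
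\end{itemize}

The last point reflects an obstruction to our method: Lemma \ref{lm:frame} cannot hold for one action at all scales.
Indeed, let a countable group $\Gamma$ act compatibly on the algebras of a Haag-Kastler net $\F$,
and suppose that every $\F(O_r)$ contains projections $p^r_g$ as in that lemma.
The probability measures $\mu_r(g)=\omega(p^r_g)$ then satisfy
\[
 \sum_g|\mu_r(hg)-\mu_r(g)|\le\big\|(\omega\circ\alpha_h-\omega)|_{\F(O_r)}\big\| .
\]
We have $\bigcap_r\F(O_r)=\CC1$ \cite{Wightman64}, so the right-hand side tends to $0$ with $r$,
by the compactness argument of Lemma \ref{lm:cluster}. Thus $\Gamma$ is amenable.
In particular, we do not decide here whether the local algebras of an additive net, such as a local M\"obius covariant net, must be hyperfinite.

\appendix
\section{Hyperbolic quotients of the acting group}\label{rigidity}

We prove Proposition \ref{pr:rigid}.
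It is a variant, allowing an arbitrary acting group, of the rigidity of outer crossed products in \cite[Theorem 1.10]{PV14a}.
The essential input is the following special case of \cite[Theorem 1.4]{PV14b},
for the trivial action of a hyperbolic group $H$. We write $L(H)$ for the group von Neumann algebra, with generators $\lambda_h$.

\medskip\noindent
{\bf Theorem (Popa-Vaes).} {\it
Let $\M$ be a II$_1$ factor and $\Q\subset\M\bt L(H)$ an injective von Neumann subalgebra. Then at least one of the following holds.
\begin{itemize}
\item[(a)] There is a state on $\M\bt B(\ell^2(H))$ which is central for the von Neumann algebra
generated by the normalizer of $\Q$ in $\M\bt L(H)$.
\item[(b)] There is no net of unitaries $u_i\in\Q$ with $\|E_{\M\otimes1}(xu_iy)\|_2\to0$ for all $x,y\in\M\bt L(H)$.
\end{itemize}}

\begin{proof}[Proof of Proposition \ref{pr:rigid}]
Let $H$ be a torsion-free, non-amenable hyperbolic quotient of $G_2$.

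\medskip\noindent
{\it Step 1: Passage to a II$_1$ factor.}
Let $\alpha$ be a displacing action of $G$ on $\Y\cong R_\infty$.
The continuous core $\tilde\Y=\Y\rtimes_\sigma\RR$ is an injective II$_\infty$ factor.
The action extends canonically to a trace preserving action $\tilde\alpha$ on $\tilde\Y$,
and the core of $\Y\rtimes G$ is $\tilde\Y\rtimes_{\tilde\alpha}G$.
For a type III$_1$ factor, $\tilde\alpha_g$ is inner only if $\alpha_g$ is a product of an inner and a modular automorphism \cite{HS90}.
By Lemma \ref{lm:displacing}, $\tilde\alpha$ is therefore outer.
So $\tilde\Y$ is an irreducible subfactor of the II$_\infty$ factor $\tilde\Y\rtimes G$, and the trace is semifinite on it.

Let $f\in\tilde\Y$ be a nonzero finite projection, and put $\M=f(\tilde\Y\rtimes G)f$ and $\Q=f\tilde\Y f$.
Each $\tilde\alpha_g(f)$ is unitarily equivalent to $f$ in $\tilde\Y$.
Correcting the canonical unitaries accordingly and cutting by $f$, we get unitaries $v_g\in\M$ which normalize $\Q$, with $v_e=1$ and
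\begin{equation}\label{eq:graded}
 v_gv_{g'}\in\Q v_{gg'},\qquad L^2(\M)=\bigoplus_{g\in G}L^2(\Q)v_g,\qquad \Q'\cap\M=\CC1 .
\end{equation}

Apply this to $G_1$ and $G_2$. The two cores are isomorphic, and we identify them.
We may choose the two finite projections with the same trace and, after a unitary conjugation, assume that they are equal.
So a single II$_1$ factor $\M$ has decompositions \eqref{eq:graded} for both groups.
We keep the notation $\Q$, $v_g$ for $G_1$. Note that $\Q$ is injective.

In the decomposition for $G_2$, let $\N$ be generated by the subfactor together with the unitaries labelled by the kernel of $G_2\to H$.
Choosing a section of $G_2\to H$, we obtain unitaries $w_h$, $h\in H$, which normalize $\N$, with $w_e=1$ and
\[
 w_hw_{h'}\in\N w_{hh'},\qquad L^2(\M)=\bigoplus_{h\in H}L^2(\N)w_h,\qquad \N'\cap\M=\CC1 .
\]
Let $e_h$ be the projection onto $L^2(\N)w_h$, and let $\hat1\in L^2(\M)$ be the trace vector.

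\medskip\noindent
{\it Step 2: The unitaries of $\Q$ have uniformly positive weight on a finite subset of $H$.}
The formula $\delta(xw_h)=xw_h\otimes\lambda_h$, $x\in\N$, defines a trace preserving embedding $\delta:\M\to\M\bt L(H)$.
We apply the theorem above to $\delta(\Q)$, whose normalizer generates an algebra containing $\delta(\M)$.

A state as in (a) would be invariant under all $\Ad(w_h\otimes\lambda_h)$.
Its restriction to $1\otimes\ell^\infty(H)$ would be an invariant mean, which is impossible. So (b) holds.
For $x,y,u\in\M$ and $k,l\in H$ we have
\[
 \big\|E_{\M\otimes1}\big((x\otimes\lambda_k)\delta(u)(y\otimes\lambda_l)\big)\big\|_2\le\|x\|\,\|y\|\,\|e_{k^{-1}l^{-1}}u\hat1\| .
\]
By (b) and density, there is thus no net of unitaries $u_i\in\Q$ with $e_hu_i\hat1\to0$ for all $h$.
Hence there are a finite set $F\subset H$ and $\varepsilon>0$ such that $e_F=\sum_{h\in F}e_h$ satisfies
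\begin{equation}\label{eq:weight}
 \<\hat1,u^*e_Fu\hat1\>\ge\varepsilon\qquad\text{for all unitaries }u\in\Q .
\end{equation}

\medskip\noindent
{\it Step 3: Two commuting ergodic actions.}
Let $J$ be the canonical conjugation of $L^2(\M)$. Put $\M_1=(J\N J)'$ and $\C=\Q'\cap\M_1$.
The automorphisms $\beta_h=\Ad(Jw_hJ)$ define an action of $H$ on $\M_1$, with fixed point algebra $(J\M J)'=\M$.
The projections $e_k$ lie in $\M_1$, and $\beta_h(e_k)=e_{kh^{-1}}$.
The algebra $\C$ is $\beta$-invariant, and $\C^\beta=\Q'\cap\M=\CC1$.

The automorphisms $\gamma_g=\Ad v_g$ define an action of $G_1$ on $\C$ which commutes with $\beta$. It is ergodic too, since
\[
 \C^\gamma=\M'\cap\M_1=J(\N'\cap\M)J=\CC1 .
\]

As $\Q$ is hyperfinite, the weakly closed convex hull of $\{u^*e_Fu:u\in\Q\text{ unitary}\}$ contains an element $y$ commuting with $\Q$.
Then $y\in\C$ is positive, and it is nonzero by \eqref{eq:weight}.
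For each unitary $u\in\Q$ we have $\sum_h\beta_h(u^*e_Fu)=|F|\,1$.
Passing to the limit in finite partial sums gives $\sum_h\beta_h(y)\le|F|\,1$.

Choose a nonzero spectral projection $p$ of $y$ which is dominated by a multiple of $y$.
For a nonzero projection $p'\le p$ in $\C$, the sum $T(p')=\sum_h\beta_h(p')$ is bounded and $\beta$-invariant.
So it is a scalar, and $T(p')\ge1$.
Therefore $p$ has at most $T(p)$ mutually orthogonal nonzero subprojections, and it dominates a minimal projection $p_0$ of $\C$.

Let $z$ be the central support of $p_0$. It is an atom of the center of $\C$, and $\C z\cong B(\mathcal K)$ for a Hilbert space $\mathcal K$.
By ergodicity, the distinct translates $\beta_h(z)$ sum to $1$. They are thus all the atoms of the center.

\medskip\noindent
{\it Step 4: The group $H$ acts freely on the atoms.}
Let $H_0$ be the stabilizer of $z$. If $x\in\C z$ is fixed by $H_0$, then $\sum_{hH_0\in H/H_0}\beta_h(x)$ is fixed by $H$, so $x\in\CC z$.
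The action of $H_0$ on $B(\mathcal K)$ is therefore implemented by an irreducible projective representation $V$.
For a unit vector $\xi$ in the range of $p_0$,
\begin{equation}\label{eq:square}
 \sum_{h\in H_0}|\<V(h)\xi,\eta\>|^2\le T(p_0)\|\eta\|^2\qquad(\eta\in\mathcal K).
\end{equation}
Hence $\eta\mapsto(\<V(h)\xi,\eta\>)_h$ is a nonzero bounded intertwiner from $V$ to the twisted regular representation of $H_0$.
By irreducibility, $V$ is a subrepresentation of the latter.
The twisted group von Neumann algebra is finite, so $B(\mathcal K)=V(H_0)''$ is finite and $\dim\mathcal K<\infty$.
Summing \eqref{eq:square} over an orthonormal basis gives $|H_0|\le T(p_0)\dim\mathcal K<\infty$.
Since $H$ is torsion-free, $H_0$ is trivial.

Consequently, for each $g\in G_1$ there is a unique $\theta(g)\in H$ with $\gamma_g(z)=\beta_{\theta(g)}^{-1}(z)$.
The map $\theta:G_1\to H$ is a homomorphism, because $\gamma$ commutes with $\beta$.
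It is surjective, because the ergodic action $\gamma$ is transitive on the atoms.
\end{proof}

\end{document}
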